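\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{propos}[equation]{Proposition}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\W{{\cal W}}
\def\one{{\bf 1}}
\def\ea{{\sf a}}
\def\eb{{\sf b}}
\def\ec{{\sf c}}
\def\vt{\vartheta}
\def\eps{\varepsilon}
\def\Av{\mathop{\rm Av}}
\def\proof{\noindent{\bf Proof. }}
\def\done{\hfill$\square$\medskip}

\begin{document}

\title{Janssen's law and local equilibrium for a silo\\ with vector force balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We consider a vector version of the uniform q-model. Frictionless disks on a
triangular lattice fill a silo of width $2N$ with Coulomb friction at the walls.
Each disk chooses its three downward forces uniformly among the nonnegative ones
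that keep it in equilibrium. With depth as time, this is a nonlinear,
non-attractive Markov chain with two conservation laws. We prove that it has a
unique invariant measure, which is within relative entropy $o(N)$ of an explicit
product of exponential distributions with means of order $N$. Any load of order
$N$ per column placed on top is screened exponentially fast, on a depth of order
$N$. In the scalar q-model both scales are $N^2$. Below a free surface, Janssen's
formula holds at every macroscopic depth, with coefficient $3/2$ and a relative
error at most proportional to the wall friction. No regularity of the macroscopic
stress is assumed in these results. We also derive the equations for the stress in
the smooth regime, in every dimension, including the face centered cubic packing.
They form a symmetric hyperbolic system. In the plane the constitutive relation is
$\sigma_{xx}\sigma_{zz}+\sigma_{xz}^2=\frac23\sigma_{xx}^2$.

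\vskip 3mm
{\bf Key words:} granular media, Janssen's law, hydrostatics, relative entropy.

{\bf AMS Classification:} Primary: 60K35, 82C22, 74E20

\section{Introduction}

A silo is filled with equal frictionless disks of unit weight, placed on a
triangular lattice with vertical columns. Each disk is pushed by three disks above
it and rests on three disks below it. Horizontal and vertical balance determine the
three lower forces up to one parameter, and the torque vanishes automatically. We
choose the parameter uniformly among the values for which no contact is under
tension.

Label the disks by their column $0<x<2N$ and their row $t$, with $x+t$ even. Let
$f_\ea,f_\eb,f_\ec$ be the forces that a disk exerts down to the right, straight
down, and down to the left. With independent uniform variables $U(x,t)$ in $[0,1]$,
the rule is
\begin{equation}\label{rule}
\begin{gathered}
P=1+f_\eb(x,t-2)+f_\ea(x-1,t-1),\\
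Q=1+f_\eb(x,t-2)+f_\ec(x+1,t-1),\\
f_\eb(x,t)=U(x,t)\min(P,Q),\\
f_\ea(x,t)=P-f_\eb(x,t),\qquad f_\ec(x,t)=Q-f_\eb(x,t).
\end{gathered}
\end{equation}
The walls send back a fraction $\kappa\in(0,1)$ of the force they receive:
\begin{equation}\label{wall}
f_\ea(0,t)=\kappa f_\ec(1,t-1),\qquad f_\ec(2N,t)=\kappa f_\ea(2N-1,t-1).
\end{equation}
Thus the tangential and normal forces on a wall have a fixed ratio $\mu_w$, which is
the usual hypothesis of fully mobilized friction.

The classical prediction for a silo is due to Janssen (1895). For a material of
specific weight $\varrho$ between walls at distance $2R$, the mean vertical stress
at depth $z$ should be
\begin{equation}\label{janssen}
\sigma_{zz}=\frac{\varrho R}{\mu_wK_0}\Bigl(1-e^{-\mu_wK_0z/R}\Bigr).
\end{equation}
In particular the limiting stress and the depth at which it is reached are both
proportional to the width. The balance equations alone do not give (\ref{janssen}),
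because there are fewer of them than components of the stress. Janssen closed them
by postulating $\sigma_{xx}=K_0\sigma_{zz}$. Our purpose is to derive the saturation
law, the missing relation and the distribution of the forces from the microscopic
rule.

We first show that there is a unique invariant measure for each $N$. Our main result
identifies it up to relative entropy $o(N)$: the forces are independent
exponentials, with linear mean profiles on the diagonal contacts and a parabolic one
on the vertical contacts. The same theorem shows that this state is approached
exponentially fast in $t/N$. The load on top may be deterministic, or concentrated
on one grain. We then prove (\ref{janssen}) with $K_0=3/2$, up to a relative error
$O(\mu_w)$ that is uniform in the depth. Finally we obtain the closed equations for
the stress, in any dimension.

The tools used for the scalar model do not apply. The process is not attractive, and
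the equations for the means do not close. The macroscopic equations are hyperbolic,
so their solutions cannot be assumed to stay smooth down to the depths that matter
for the invariant measure. We use two facts instead. First, in the silo profile each
mean force is nondecreasing along its own line of contacts. This makes the
macroscopic relative entropy decay for perturbations of any size. Second, the entropy
of a layer equals the thermodynamic entropy of its local equilibrium states up to
$o(N)$, on average over the depth, whatever the initial law. This turns the
macroscopic decay into a closed inequality for the microscopic relative entropy.

The scalar q-model is due to Liu {\it et al.} (1995) and Coppersmith {\it et al.}
(1996). Barros, Ferrari, Garcia and Mart\'{\i}nez (2002), our starting point, proved
local equilibrium for its stationary silo with absorbing walls, where the loads are
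of order $N^2$. Socolar (1998) stressed that this scaling disagrees with
(\ref{janssen}) and with experiments. He proposed to give equal probability to all
admissible solutions of the vector balance equations at each site, and observed
Janssen's scaling in simulations. Related layer by layer models were studied
numerically by Eloy and Cl\'ement (1997), Nguyen and Coppersmith (1999) and Narayan
(2000). The geometry with three legs is that of Claudin, Bouchaud, Cates and Wittmer
(1998). There the share of the middle leg is drawn independently of the forces. This
leads to a random version of the wave equation of Bouchaud, Cates and Claudin (1995),
and to tensile forces. Rule (\ref{rule}) is Socolar's prescription applied to that
geometry. It differs from the uniform measure on whole force networks of Snoeijer
{\it et al.} (2004). We know of no earlier proof of Janssen's law, or of a nonlinear
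constitutive relation, for a stochastic model with vector balance and no tension.

The relative entropy method is due to Yau (1991), and to Dafermos (1979) and DiPerna
(1979) for conservation laws. It was applied to systems in the smooth regime by Olla,
Varadhan and Yau (1993), T\'oth and Valk\'o (2003) and, with boundaries,
Braxmeier-Even and Olla (2014). Our Theorem \ref{hydro} follows their scheme.
Bahadoran (2012) proved hydrostatics at the hyperbolic scale for attractive systems
with one conservation law. The convergence of microscopic to macroscopic entropy was
proved by Kosygina (2001) for exclusion processes.

\section{Definitions and results}

Let $\ea=(1,1)$, $\ec=(-1,1)$, $\eb=\ea+\ec$ and $E=\{\ea,\eb,\ec\}$. The
\emph{sites} are the points $v=(x,t)\in\Z^2$ with $0\le x\le2N$ and $x+t$ even,
where $N\ge3$. Those with $0<x<2N$ are \emph{grains} and the others are wall sites.
Write $\tau(v)=t$ for the depth. A \emph{contact} $(v,e)$ joins the sites $v$ and
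$v+e$, at least one of which is a grain, and carries a force $f_e(v)\ge0$. Rule
(\ref{rule}) says that at each grain the vector $(f_e(v))_{e\in E}$ is uniform on the
set of nonnegative solutions of
\begin{equation}\label{balance}
\sum_{e\in E}f_e(v)\,e=\sum_{e\in E}f_e(v-e)\,e+g,
\end{equation}
where $g=\eb$ is the weight.

\emph{Layer} $t$ consists of the forces on the $4N-1$ contacts with
$\tau(v)\le t<\tau(v+e)$. Layer $0$ is the initial condition, and we write $\mu^N_t$
for the law of layer $t$. The even layers form a homogeneous Markov chain. The
\emph{load} on layer $t$ is
$$
W_t=\frac12\sum_{(v,e)\text{ in layer }t}\tau(e)f_e(v).
$$
Each grain adds $1$ to the load, and each wall site removes $(1-\kappa)/2$ times the
force it receives. The physical position of $(x,t)$ is $(\sqrt3x/2,t/2)$. Hence the
friction coefficient of the walls is
$$
\mu_w=\frac u{\sqrt3},\qquad\text{where}\quad u:=\frac{1-\kappa}{1+\kappa}\in(0,1).
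$$

\begin{thm}\label{unique}
The chain of even layers has a unique invariant measure $\mu^N$, and converges to it
in total variation from every initial condition. In the stationary silo all means
are finite, and
\begin{equation}\label{means}
\E f_\ea(x,t)=\frac{N-\frac12}u+\frac12+(x-N),\qquad
\E f_\ec(x,t)=\frac{N-\frac12}u+\frac12-(x-N).
\end{equation}
\end{thm}

For $p>0$ and $\xi\in[-1,1]$ put
\begin{equation}\label{profile}
m_\ea=p(1+u\xi),\qquad m_\ec=p(1-u\xi),\qquad m_\eb=\frac p2(1-u^2\xi^2).
\end{equation}
Let $\nu^N_p$ be the product measure on a layer under which $f_e(x,t)$ is exponential
with mean $Nm_e$, evaluated at $\xi=x/N-1$. Write $H(\cdot|\cdot)$ for relative
entropy and $[\,\cdot\,]$ for the integer part. Our main result is the following.

\begin{thm}\label{main}
For every $u\in(0,1)$,
\begin{equation}\label{static}
\lim_{N\to\infty}\frac1NH\bigl(\mu^N\big|\nu^N_{1/u}\bigr)=0 .
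\end{equation}
Moreover, for every sequence of initial laws with $\E W_0\le AN^2$ and every $s\ge1$,
\begin{equation}\label{screen}
\limsup_{N\to\infty}\frac1NH\bigl(\mu^N_{[sN]}\big|\nu^N_{1/u}\bigr)
\le Ce^{-u(1-u)s/24},
\end{equation}
where $C$ depends only on $A$ and $u$.
\end{thm}

By superadditivity of relative entropy and Pinsker's inequality, (\ref{static}) gives
local equilibrium in total variation. For all but $o(N)$ positions of a window of
fixed width, the law of the forces in the window is within $o(1)$ of the
corresponding product of exponentials. The entropy inequality also gives
$W/N^2\to2/u-u/3$ in $L^1$ under $\mu^N$; see (\ref{load}) below.

The next theorem describes the silo below a free surface.

\begin{thm}\label{free}
Let $u\le1/2$, let all the forces of layer $0$ vanish, and put
$p(s)=(1-e^{-us/2})/u$. There is an absolute constant $C$ such that for every $s>0$
\begin{align}
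\limsup_{N\to\infty}\frac1NH\bigl(\mu^N_{[sN]}\big|\nu^N_{p(s)}\bigr)
&\le Cu^2e^{-us/96},\label{free1}\\
\limsup_{N\to\infty}\E\Bigl|\frac{W_{[sN]}}{2N^2p(s)}-1\Bigr|&\le Cu.\label{free2}
\end{align}
\end{thm}

In physical units $R=\sqrt3N/2$, $z=sN/2$, $\varrho=2/\sqrt3$ and
$\sigma_{zz}=W/(2R)$. So $W=2N^2p(s)$ is exactly (\ref{janssen}) with $K_0=3/2$. Some
error term is necessary, since by Theorem \ref{main} the ratio in (\ref{free2}) is
$1-u^2/6$ at infinite depth.

Our last result holds in any dimension $d\ge2$. Let $v_0,\dots,v_d\in\Z^d$ have
strictly increasing last coordinates, with $v_1-v_0,\dots,v_d-v_0$ a basis of $\Z^d$.
Let $E=\{v_j-v_i:i<j\}$, and let $g$ lie in the interior of the cone spanned by $E$.
In the \emph{periodic packing} the grains are the points of
$(\Z/N\Z)^{d-1}\times\Z$, the depth $\tau$ is the last coordinate, and each grain
chooses uniformly among the nonnegative solutions of (\ref{balance}). The rule
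commutes with linear maps. Hence $d=3$ covers the face centered cubic packing of
spheres, in any orientation in which the horizontal plane is a lattice plane and no
contact is horizontal.

A \emph{profile} is a $C^1$ function $\theta(y)\in\R^d$ of the macroscopic position
$y=v/N$, defined on a neighborhood of the depths considered, such that
$\theta_e:=\theta\cdot e>0$ for all $e\in E$. Put $m_e=1/\theta_e$. In the silo we
also require $m_\ea=\kappa m_\ec$ on the left wall and $m_\ec=\kappa m_\ea$ on the
right wall. Note that (\ref{profile}) defines a profile, because
$1/m_\eb=1/m_\ea+1/m_\ec$. Let $H_t$ be the relative entropy of layer $t$ with respect
to independent exponentials $f_e(v)$ of means $Nm_e(v/N)$.

\begin{thm}\label{hydro}
In the periodic packing or in the silo, let $\theta$ be a profile that solves
\begin{equation}\label{pde}
{\rm div}\,\sigma=g,\qquad\sigma=\sum_{e\in E}\frac{e\otimes e}{\theta\cdot e},
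\end{equation}
for depths in $[0,S]$. If $H_0=o(N^{d-1})$, then $H_{[sN]}=o(N^{d-1})$ for all
$s\in[0,S]$.
\end{thm}

System (\ref{pde}) reads $\sum_iA_i\partial_i\theta=-g$, with
$A_i=\sum_ee_i\theta_e^{-2}\,e\otimes e$. These matrices are symmetric and $A_d$ is
positive definite. So the system is symmetric hyperbolic, and smooth periodic data
have a smooth solution for some $S>0$ (Kato, 1975). In the plane, in physical
coordinates, $(\sigma_{xx},\sigma_{xz},\sigma_{zz})$ is proportional to
$(3(m_\ea+m_\ec),\sqrt3(m_\ea-m_\ec),m_\ea+m_\ec+4m_\eb)$. The identity
$1/m_\eb=1/m_\ea+1/m_\ec$ then becomes the constitutive relation
$$
\sigma_{xx}\sigma_{zz}+\sigma_{xz}^2=\tfrac23\,\sigma_{xx}^2 .
$$
It reduces to Janssen's postulate when the shear vanishes. We do not identify the
limit at finite depth after shocks have formed, and we do not treat the absorbing
case $\kappa=0$.

Section 3 contains the proof of Theorem \ref{unique}. Section 4 identifies the local
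limits, and Section 5 computes the entropy of a layer. The other three theorems are
proved in Section 6. Unless stated otherwise, $C$ and $\gamma$ denote positive
constants that may depend on $\kappa$ and on other fixed data, but not on $N$.

\section{The finite silo}

Write $M(v)=\min(P,Q)$ at the grain $v$. Then $M(v)\ge1$ is independent of $U(v)$, and
\begin{equation}\label{dom}
f_\eb(v)=U(v)M(v),\qquad f_\ea(v),\,f_\ec(v)\ge(1-U(v))M(v).
\end{equation}
On crossing $v$, both diagonal forces increase by
\begin{equation}\label{exchange}
1+f_\eb(v-\eb)-f_\eb(v).
\end{equation}
Thus all forces are affine functions of layer $0$ and of the vertical forces. The next
lemma shows that five rows randomize a whole layer, in spite of the conservation laws.
For odd $T\ge5$, let $S_T$ consist of the grain $(1,T-4)$ and the grains of rows
$T-3,\dots,T$. It has $4N-1$ elements.

\begin{lemma}\label{regen}
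Fix the forces leaving all sites of depth at most $T-4$ other than $(1,T-4)$. Then
layer $T$ is an affine function of $(f_\eb(v))_{v\in S_T}$. Its linear part ${\bf B}$
depends only on $N$ and $\kappa$, and $|\det{\bf B}|=(1+\kappa)(1-\kappa^2)$. The
entries of ${\bf B}^{-1}$ are bounded by $N^C$.
\end{lemma}

\proof
The vertical forces leaving rows $T$ and $T-1$ are coordinates of the layer. So we keep
them fixed and study the diagonal forces. Let $y_x$ be the variation of the vertical
force leaving column $x$ in row $T-2$ or $T-3$, with $y_0=y_{2N}=0$. Let $z$ be the
variation of $f_\eb(1,T-4)$. Put
$$
D_j=y_j+y_{j-1}+z\bigl(\kappa\one\{j=1\}+\one\{j=3\}\bigr),\qquad1\le j\le2N,
$$
and $D_{-1}=\kappa D_2$, $D_{2N+2}=\kappa D_{2N-1}$. The variation of (\ref{exchange})
is $y_x$ in rows $T$ and $T-1$, and $-y_x$ in rows $T-2$ and $T-3$. In addition it is
$z$ at $(1,T-2)$ and $-z$ at $(1,T-4)$. Sum along the diagonals and use (\ref{wall}).
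For odd $x$, the variations of $f_\ea(x,T)$ and $f_\ec(x,T)$ are
$$
D_x-D_{x-2}\qquad\text{and}\qquad D_{x+1}-D_{x+3}.
$$
In the order $D_1,D_3,\dots,D_{2N-1},D_{2N},\dots,D_4,D_2$ this is a cyclic bidiagonal
system. Its determinant is $1-\kappa^2$, and its inverse has entries at most
$(1-\kappa^2)^{-1}$. Next, $\sum_{j=1}^{2N}(-1)^{j-1}D_j=(1+\kappa)z$, and once $z$ is
known the $y_j$ are recovered by alternating sums. So $(y,z)\mapsto D$ has determinant
$\pm(1+\kappa)$ and an inverse with bounded entries. \done

\paragraph{Proof of Theorem \ref{unique}}
We use Harris' theorem in the form of Hairer and Mattingly (2011). Suppose that a
kernel ${\bf P}$ satisfies ${\bf P}W\le(1-\gamma)W+C$. Suppose also that the measures
${\bf P}(f,\cdot)$ with $W(f)\le R$ dominate a common nonzero measure, for some
$R>2C/\gamma$. Then ${\bf P}$ has a unique invariant measure, $W$ is integrable under
it, and the chain converges to it in total variation. In this proof the constants
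depend on $N$.

With positive probability $U\le1/2$ throughout the first $4N$ rows. Then each grain
sends at least $P/2$ to the right and $Q/2$ to the left. So a fraction at least
$2^{-4N}$ of the largest force of layer $0$ reaches a wall. Hence
$\E(W_{4N}\,|\,\text{layer }0)\le(1-\gamma)W_0+C$. Iterating this inequality does not
change the ratio $C/\gamma$. Fix $R>2C/\gamma$.

Let $T+1$ be a multiple of $4N$. The vertical forces of rows $1,\dots,T$ have joint
density $\prod_v1/M(v)$ on the admissible set. This set contains the unit cube, and
there the density is bounded below, uniformly over $W_0\le R$. For fixed vertical
forces, the influence of layer $0$ travels along the diagonals and is multiplied by
$\kappa$ at each wall, so it tends to $0$ as $T\to\infty$. Now fix the vertical forces
outside $S_T$ and let those of $S_T$ range over the unit cube. By Lemma \ref{regen},
layer $T$ ranges over a translate of a fixed nondegenerate parallelepiped. For large
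$T$, the translates corresponding to all initial layers with $W_0\le R$ contain a
common ball of fixed radius. This gives the minorization at row $T$, and hence at row
$T+1$. The conclusions for this power of the two-row kernel imply those for the kernel
itself.

In the stationary silo (\ref{exchange}) has mean $1$. So $\E f_\ea$ and $\E f_\ec$ are
affine in $x$, with slopes $1$ and $-1$. The two relations (\ref{wall}) then give
(\ref{means}). \done

By (\ref{dom}), $\E f_\eb(v)\le\E f_\ea(v)$. Hence $\E W\le CN^2$ under $\mu^N$.

\section{Local equilibrium}

The rest of the paper treats the silo and the periodic packing together. We use the
rescaled forces $X=f/N$, which are assumed to have finite means. We write $h$ for
differential entropy, and $h_t$ for that of layer $t$ of $X$. Recall that the entropy
of a nonnegative vector is at most the sum of its means.

\paragraph{Entropy production}
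Let $\Pi(F)=\{x\in[0,\infty)^E:\sum_ex_ee=F\}$, and let $Z(F)$ be its
$(|E|-d)$-dimensional volume. By the Brunn--Minkowski inequality $\log Z$ is concave.

The sites can be updated one at a time, in any order in which $v$ comes after the sites
$v-e$. We call \emph{standard} a fixed order that proceeds row by row. The forces that
have been emitted and not yet received form a \emph{cut}. The update of a grain $v$ acts
on $|E|$ coordinates of the cut. It translates them by a fixed element of $\Pi(g/N)$,
and then resamples them uniformly in $\Pi(F(v))$, where $F(v)=\sum_eX_e(v)e$.

Suppose that the cut has finite entropy. Let $\rho'$ be its density after the
translation and $\rho''$ its density after the resampling. Since $\rho''$ is the average
of $\rho'$ over each polytope, the entropy increases by $H(\rho'|\rho'')$. Let
$\Delta_v$ be this increase in the standard order. On $\Pi(F)$ the density $\rho'$ is
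supported by a translate of $\Pi(F-g/N)$. Therefore
\begin{equation}\label{prod}
\Delta_v\ge\E\log\frac{Z(F(v))}{Z(F(v)-g/N)} .
\end{equation}
In the silo the ratio is $M(v)/(M(v)-1)$, so
\begin{equation}\label{prod2}
\Delta_v\ge\E\,[1/M(v)].
\end{equation}
The update of a wall site changes the entropy by $\log\kappa$.

\begin{lemma}\label{apriori}
In the silo there is $\gamma>0$, depending only on $\kappa$, such that for every initial
law with finite means and every $T\ge5$,
$$
h_T\ge(4N-1)\log\bigl(\gamma\min(1,T/N)\bigr).
$$
\end{lemma}

\proof
Since $h_{T+1}\ge h_T+2\log\kappa$, we may take $T$ odd. Let $n=4N-1$ and
$\zeta_T=e^{h_T/n}$. Condition as in Lemma \ref{regen} and use the chain rule for the
uniform variables $X_\eb(v)$, $v\in S_T$. This gives
$$
h_T\ge\sum_{v\in S_T}\E\log(M(v)/N)+\log|\det{\bf B}| .
$$
Hence $\zeta_T\ge\gamma/N$. By Jensen's inequality, also
$n^{-1}\sum_{v\in S_T}\E[N/M(v)]\ge\gamma/\zeta_T$. For $T\ge11$, (\ref{prod2}) now
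gives
$$
\log(\zeta_T/\zeta_{T-6})\ge(\gamma/\zeta_T-C)/N .
$$
If $\zeta_T\le\gamma/(2C)$, the right side is at least $\gamma/(2N\zeta_T)$, a number in
$(0,1/2]$. In that case $\zeta_T\ge\zeta_{T-6}+\gamma/(4N)$. By induction,
$\zeta_T\ge\min\{\gamma/(2C),\gamma T/(24N)\}$. \done

Fix $0\le s_1<s_2$. The \emph{slab} consists of the rows $[s_1N]<t\le[s_2N]$. From now
until Proposition \ref{master} we assume that
\begin{equation}\label{hyp}
\sum_{\text{layer }t}\E X_e(v)\le CN^{d-1}\quad\text{and}\quad h_t\ge-CN^{d-1},
\qquad[s_1N]\le t\le[s_2N].
\end{equation}
Let $o$ be a uniformly chosen grain of the slab, and let $\Av$ denote the average over
$o$. The grains within a bounded distance of the boundary of the slab are a vanishing
fraction, and we omit them when a local quantity is not defined there. Summing the
increments of the entropy gives
\begin{equation}\label{avd}
\Av N\Delta_o\le C .
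\end{equation}
By (\ref{hyp}), each layer has relative entropy $O(N^{d-1})$ with respect to independent
exponentials of mean one. By superadditivity and convexity, the law of $X_e(o)$ has
bounded relative entropy with respect to such an exponential. Hence
\begin{equation}\label{noatom}
\lim_{\eps\to0}\ \limsup_{N\to\infty}\ \sup_{x\ge0}\ \Av\P(x\le X_e(o)\le x+\eps)=0 .
\end{equation}

\paragraph{Moves}
A \emph{line} of direction $e\in E$ is a set $L=v+\Z e$ in the infinite lattice generated
by $E$. Let $X^o_L$ be the force on the contact of $o+L$ that belongs to layer $\tau(o)$.
A \emph{move at} $v$ is a function $w$ on lines, supported by the lines through $v$, whose
values $w_e$ satisfy $\sum_ew_ee=0$. Let $\W$ be the linear span of the moves at points
with $\tau(v)\le0$.

Say that $e,e',e''\in E$ form a \emph{triangle} if one of them is the sum of the other
two. In that case, for a line $L$ of direction $e$ and a finitely supported sequence
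$(w_j)$,
\begin{equation}\label{second}
\sum_jw_j=\sum_jjw_j=0\quad\Longrightarrow\quad\sum_jw_j\one_{L+je'}\in\W .
\end{equation}
Indeed, take a nonzero move supported by the three directions and apply
$(1-T_{e'})(1-T_{e''})$, where $T$ denotes translation. This cancels the components along
$e'$ and $e''$. On lines of direction $e$ we have $T_{e''}=T_{e'}^{\pm1}$, so a second
difference remains. The four moves can be slid upwards along $e$ without changing their
sum. Second differences span the sequences in (\ref{second}).

Let $K,K'$ be nonnegative, finitely supported functions on lines. Regard them as vectors in
layer $\tau(o)$ through $L\mapsto o+L$. With $\rho$ the density of that whole layer, put
$$
\delta_o(K,K')=\int_{x\ge0}|\rho(x+K)-\rho(x+K')|\,dx .
$$

\begin{lemma}\label{moves}
If $K'-K\in\W$, then $\Av\delta_o(K,K')\to0$.
\end{lemma}

\proof
Suppose first that $K'-K$ is a move at $v$, and that $K$ and $K'$ are strictly positive on
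the lines through $v$. Let $\Gamma$ consist of $o+v$ and of the sites of depth at most
$\tau(o)$ that can be reached from it by downward contacts. Its size is bounded. Produce
layer $\tau(o)$ by updating first the sites outside $\Gamma$, and then those of $\Gamma$ in
the standard order.

In this order the entropy increase at $v'\in\Gamma$ is at most $\Delta_{v'}$. Indeed, the
sites updated before $v'$ include those that precede it in the standard order. The
additional updates do not involve the forces entering $v'$. So they act on $\rho'$ and
$\rho''$ by the same Markov kernel, which can only decrease $H(\rho'|\rho'')$.

Let $\rho_0$ be the density just after the update of $o+v$. By Pinsker's inequality, each
later update changes the density into its translate, up to an $L^1$ error
$(2\Delta_{v'})^{1/2}$. So there is a vector $z$ with entries $O(1/N)$ such that
$$
\|\rho-\rho_0(\cdot-z)\|_1\le\sum_{v'\in\Gamma}(2\Delta_{v'})^{1/2}.
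$$
The density $\rho_0$ is constant on the polytopes at $o+v$. For large $N$ it follows that
$\rho_0(x+K-z)=\rho_0(x+K'-z)$ for all $x\ge0$. The claim now follows from (\ref{avd}).

In general $K'-K$ is a finite sum of moves. Let $\Lambda$ be the set of lines through the
points involved, and let $\eps>0$. Apply a small fraction of each move in turn, and repeat.
This leads from $K+\eps\one_\Lambda$ to $K'+\eps\one_\Lambda$ in finitely many steps of the
kind just treated. So the lemma holds for this pair. Removing $\eps\one_\Lambda$ adds to
$\delta_o$ at most
$$
\sum_{L\in\Lambda}\bigl\{\P(K_L\le X^o_L\le K_L+\eps)+\P(K'_L\le X^o_L\le K'_L+\eps)\bigr\}.
$$
Let $\eps\to0$ and use (\ref{noatom}). \done

\paragraph{The local limit}
By (\ref{hyp}) the pair $(o/N,(X^o_L)_L)$ is tight. Fix a subsequence along which it
converges in law to $(y,(X_L)_L)$. All limits in this section and the next are along this
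subsequence. The depth of $y$ is uniform in $[s_1,s_2]$. The $X_L$ of a given direction have
a common law, which has no atoms by (\ref{noatom}).

\begin{propos}\label{local}
There is a random vector $\vt\in\R^d$, with $\vt_e:=\vt\cdot e>0$ for $e\in E$, such that
given $(y,\vt)$ the $X_L$ are independent, and exponential of rate $\vt_e$ when $L$ has
direction $e$.
\end{propos}

\proof
For continuous $\psi$ let $\varphi(K)=\E[\psi(y)\one\{X\ge K\}]$. By Lemma \ref{moves},
$\varphi(K)=\varphi(K')$ when $K'-K\in\W$. Let $L$ have direction $e$, and let $e,e'$ belong
to a triangle. By (\ref{second}), for $t\ge0$,
$$
\varphi\bigl(K+t\one_L+\tfrac tn\one_{L+ne'}\bigr)
=\varphi\bigl(K+t\one_{L+e'}+\tfrac tn\one_L\bigr).
$$
Letting $n\to\infty$ gives $\varphi(K+t\one_L)=\varphi(K+t\one_{L+e'})$. If $e=v_j-v_i$, we
may take $e'=\pm(v_k-v_i)$ for any $k\ne i,j$, and these vectors together with $e$ generate
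the lattice. So $K$ can be gathered on the lines through the origin without changing
$\varphi$. A move at the origin then shows that $\varphi(K)$ depends only on the resultant
$\sum_LK_Le(L)$, where $e(L)$ is the direction of $L$.

In particular the law of $(y,X)$ is invariant under finite permutations of the lines of each
direction. By de Finetti's theorem the $X_L$ are independent given $y$ and the empirical
survival functions $G_e$ of the directions. Taking $\psi=1$, we see that
$\E\prod_jG_{e_j}(t_j)$ depends only on $\sum_jt_je_j$. Expanding the squares gives
$$
\E\bigl(G_e(s+t)-G_e(s)G_e(t)\bigr)^2=0,\qquad
\E\bigl(G_{e+e'}(1)-G_e(1)G_{e'}(1)\bigr)^2=0,
$$
the second when $e,e',e+e'\in E$. The first identity gives $G_e(t)=\exp(-\vt_et)$, with
$0<\vt_e<\infty$ because $0<X_L<\infty$. The second gives $\vt_{e+e'}=\vt_e+\vt_{e'}$, so
$e\mapsto\vt_e$ is linear. \done

\begin{lemma}\label{fatou}
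Let $\psi\ge0$ be continuous, evaluated at $o/N$ on the left and at $y$ on the right. Then
\begin{align}
\liminf\Av\psi\,\E X_e(o)&\ge\E[\psi/\vt_e],\label{f1}\\
\liminf\Av\psi\,N\Delta_o&\ge\E[\psi\;\vt\cdot g].\label{f2}
\end{align}
In the silo we also have, for $e=\ea,\ec$,
\begin{equation}\label{f3}
\liminf\Av\psi\,\E[X_e(o)-X_\eb(o)]\ge\E[\psi(1/\vt_e-1/\vt_\eb)].
\end{equation}
\end{lemma}

\proof
Inequality (\ref{f1}) is Fatou's lemma. By (\ref{dom}), $X_e(o)$ stochastically dominates
$X_\eb(o)$. So $\E[X_e(o)-X_\eb(o)]\ge\E[X_e(o)\wedge R-X_\eb(o)\wedge R]$. Letting
$N\to\infty$ and then $R\to\infty$ gives (\ref{f3}).

By (\ref{prod}) and the concavity of $\log Z$, for every $\eps>0$,
$$
N\Delta_o\ge\E\,\eps^{-1}\log\frac{Z(F(o)+\eps g)}{Z(F(o))}.
$$
The function of $F(o)$ on the right is nonnegative, and continuous in the interior of the
cone. Apply Fatou's lemma, and then monotone convergence as $\eps\downarrow0$. The left side
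of (\ref{f2}) is therefore at least $\E[\psi\,\partial_g\log Z(F)]$. Here, given $(y,\vt)$,
the vector $F$ has density proportional to $Z(F)e^{-\vt\cdot F}$. Every $e\in E$ belongs to a
triangle, so every hyperplane through the origin misses at least two vectors of $E$. Hence
$Z$ tends to $0$ at the boundary of the cone. Integration by parts along $g$ now gives
$\E[\partial_g\log Z(F)\,|\,y,\vt]=\vt\cdot g$. \done

The vector $g$ is a combination of all of $E$ with positive coefficients. So (\ref{hyp}),
(\ref{avd}) and the lemma show that $\vt_e$ and $1/\vt_e$ are integrable.

\section{The entropy of a layer}

Local limits do not see correlations between distant contacts, so they give directly only an
upper bound on the entropy. Exponential decay requires the opposite bound.

\begin{propos}\label{entropy}
Let $\psi\ge0$ be a continuous function of the depth. Then
$$
\limsup\Av\psi\,N^{1-d}h_{\tau(o)}\le\E\Bigl[\psi\sum_{e\in E}\tau(e)(1-\log\vt_e)\Bigr].
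$$
In the silo, if $s_1>0$, the limit exists and equality holds.
\end{propos}

We first bound conditional densities in the silo. A \emph{perturbation} is a deterministic
signed vector $z$, on the contacts leaving rows $T-j+1,\dots,T$, whose addition preserves
(\ref{balance}) and (\ref{wall}).

\begin{lemma}\label{density}
Let $X_i$ be a coordinate of layer $T$, and let $Y$ be a linear function of that layer,
possibly vector valued. Suppose that a perturbation $z$ increases $X_i$ by $1$ and does not
change $Y$. Let $\pi$ be the conditional density of $X_i$ given $Y$. Then
$$
\E\,\pi(X_i)^{1/2}\le2\|z\|_1^{1/2}\sum_{(v,e)\in{\rm supp}\,z}\E X_e(v)^{-1/2}.
$$
\end{lemma}

\proof
Given layer $T-j$, the forces of the next $j$ rows have density proportional to
$\prod_v1/M(v)$ on the polytope of admissible configurations. Condition also on the straight
line $X+\R z$, which is parametrized by $X_i$. Let $\pi^+$ be the resulting density of $X_i$,
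and let $m$ be the smallest force on the support of $z$.

If we add $\eps z$ with $|\eps|\le m/(2\|z\|_1)$, the absolute relative changes of the forces
sum to at most $1/2$. So the configuration stays admissible. The relative change of $M(v)$ is
at most the sum of those of the forces entering $v$. Hence $\prod_vM(v)$ grows by a factor at
most $e^{1/2}$. It follows that $\pi^+(X_i)\le e^{1/2}\|z\|_1/m$. Since $Y$ is determined by
the conditioning, Jensen's inequality gives
$$
\E\,\pi(X_i)^{1/2}=\E\int\pi^{3/2}\le\E\int(\pi^+)^{3/2}=\E\,\pi^+(X_i)^{1/2}.
$$
Finally, bound $m^{-1/2}$ by the sum in the statement. \done

\paragraph{Proof of Proposition \ref{entropy}}
A layer has $(\tau(e)+o(1))N^{d-1}$ contacts of direction $e$, and $1-\log\vt_e$ is the entropy
of an exponential of rate $\vt_e$. We normalize $\psi$ and absorb it into the averages and into
the limit law.

\smallskip\noindent{\it Upper bound.}
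Let $q_0(x)=(1+x)^{-2}$, a density on $[0,\infty)$. Then $h_t$ equals
$2\sum_i\E\log(1+X_i)$ minus the relative entropy of the layer with respect to the product of
the $q_0$. The first term converges on average, since bounded means make $\log(1+X_i)$
uniformly integrable.

For the second term, order the contacts of each direction along horizontal lattice lines and
use the chain rule. All the terms are nonnegative, and they decrease if we condition only on the
$\ell$ preceding contacts of the same horizontal line. We drop the vanishing fraction of
contacts with fewer predecessors. Conditional relative entropy is convex and lower
semicontinuous in the joint law. So the average term of direction $e$ is asymptotically at least
the corresponding quantity for the limit law. As $\ell\to\infty$, the conditional law of one
$X_L$ given $\ell$ others of the same direction tends to the exponential law of rate $\vt_e$.
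Lower semicontinuity and Fatou's lemma give the upper bound.

\smallskip\noindent{\it Lower bound.}
In the silo, order layer $T$ by direction, and from left to right within each direction. Write
$X_{<i}$ for all the coordinates before $X_i$, so that $h_T=\sum_ih(X_i|X_{<i})$. Fix
$\ell\ge2$. By (\ref{hyp}) we may ignore a bounded number of layers at the top of the slab. By
(\ref{dom}) and (\ref{prod2}), at every grain of the slab,
\begin{equation}\label{neg}
\E X_e(v)^{-1/2}\le2\,\E(N/M(v))^{1/2}\le2\min(N,N\Delta_v)^{1/2}.
\end{equation}

Lemma \ref{regen} provides, for any $i$, a perturbation with $\|z\|_1\le N^C$ that changes only
$X_i$ in layer $T$. For even $T$, use layer $T-1$ and carry the change through row $T$ along
its line, or through the wall. Lemma \ref{density}, (\ref{neg}), (\ref{wall}) and Jensen's
inequality then give $h(X_i|X_{<i})\ge-C\log N$. So the coordinates within a bounded distance
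of the walls may be discarded.

For the other coordinates let $\Sigma_i=X_i+\dots+X_{i+\ell}$. Let $\pi_i$ be the conditional
density of $X_i$ given $(X_{<i},\Sigma_i)$. Then
$$
h(X_i|X_{<i})\ge-\E\log\pi_i(X_i).
$$
Below, averages are over the layers of the slab and over the coordinates $i$ of a fixed
direction $e$. Take the four moves used for (\ref{second}) and carry each of them down its
lines to layer $T$. This is a perturbation of bounded size and range. It adds $(1,-2,1)$ to
$(X_i,X_{i+1},X_{i+2})$ and changes nothing else in the layer. By Lemma \ref{density},
(\ref{neg}) and (\ref{avd}), the average of $\E\,\pi_i(X_i)^{1/2}$ is bounded. Thus the
positive part of $\log\pi_i(X_i)$ is uniformly integrable.

It remains to find the limit of $\pi_i(X_i)$. Let $\rho_i$ be the density of
$(X_{<i},X_i,\dots,X_{i+\ell})$. Let $w$ be a fixed vector with zero sum on the last $\ell+1$
of these coordinates. By (\ref{second}), $w$ becomes an element of $\W$ after adding an
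arbitrarily small vector, supported on two later coordinates that are far apart. Apply Lemma
\ref{moves} to the positive and negative parts of that element, and integrate out all the
coordinates after $i+\ell$. By (\ref{noatom}) the small vector contributes arbitrarily little.
Hence, on average,
$$
\int|\rho_i(x+w)-\rho_i(x)|\,\one\{x\ge0,\ x+w\ge0\}\,dx\longrightarrow0 .
$$

Let $\bar\rho_i$ be the average of $\rho_i$ over each simplex on which $X_{<i}$ and $\Sigma_i$
are fixed. Integrate the last display over $|w|\le2/\eps$ and use dominated convergence. This
shows that $\rho_i-\bar\rho_i$ tends to $0$ in $L^1$ on $\{\eps\le\Sigma_i\le1/\eps\}$, on
average. The complement has small probability, by (\ref{hyp}) and (\ref{noatom}). So
$\|\rho_i-\bar\rho_i\|_1\to0$ on average. The two densities give the same law to
$(X_{<i},\Sigma_i)$, and under $\bar\rho_i$ the conditional density of $X_i$ is
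$$
q_{\Sigma_i}(x)=\frac\ell{\Sigma_i}\Bigl(1-\frac x{\Sigma_i}\Bigr)^{\ell-1},
\qquad0\le x\le\Sigma_i .
$$
Therefore $q_{\Sigma_i}(X_i)/\pi_i(X_i)\to1$ in probability.

By Proposition \ref{local}, $\pi_i(X_i)$ now converges in law to $q_\Sigma(X_0)$. Here
$\Sigma=X_0+\dots+X_\ell$ is a sum of conditionally independent exponentials of rate $\vt_e$.
By the uniform integrability, the lower limit of the average of $-\E\log\pi_i(X_i)$ is at least
$$
-\E\log q_\Sigma(X_0)=\E\log(\Sigma/\ell)+1-1/\ell\ge\E(1-\log\vt_e)-1/\ell .
$$
The last step is Jensen's inequality, with $\E(\ell/\Sigma\,|\,\vt)=\vt_e$. Let
$\ell\to\infty$. \done

\section{Proof of Theorems \ref{main}, \ref{free} and \ref{hydro}}

Let $\theta$ be a profile, not necessarily a solution of (\ref{pde}). Put
$$
\eta(s)=\limsup_{N\to\infty}N^{1-d}H_{[sN]},\qquad k_e=e\cdot\nabla m_e .
$$
Thus $k_e$ is the rate at which the mean force grows along its own line, and (\ref{pde}) says
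that $\sum_ek_ee=g$. For $\lambda>0$ let
$$
I(\lambda)=\lambda-1-\log\lambda,\qquad J(\lambda)=\lambda+\lambda^{-1}-2,
$$
so that $0\le I\le J$. Let $r$ be a continuous function of the depth. For a vector $\vt$ with
all $\vt_e>0$, write $\lambda_e=\theta_e/\vt_e$ and define
\begin{equation}\label{psi}
\Psi(y,\vt)=(\theta-\vt)\cdot g-\sum_ek_e\theta_e(\lambda_e-1)+r\sum_e\tau(e)I(\lambda_e).
\end{equation}

\begin{propos}\label{master}
Assume (\ref{hyp}), and one of the following conditions throughout the slab:
\begin{itemize}
\item[(i)] $r\le0$, and $r\tau(e)\le k_e\theta_e$ for all $e$;
\item[(ii)] the system is the silo, $s_1>0$, $k_\eb\ge0$, and $0\le3r\le k_e\theta_e$ for
$e=\ea,\ec$.
\end{itemize}
Let $\beta$ be a continuous function such that $\Psi(y,\vt)\le\beta(s)$ for all $\vt$ and all
$y$ of depth $s$. Then
$$
\eta(s_2)\le e^{-\int_{s_1}^{s_2}r}\,\eta(s_1)
+\int_{s_1}^{s_2}e^{-\int_s^{s_2}r}\,\beta(s)\,ds .
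$$
\end{propos}

\proof
Write $\theta(v)$ for $\theta(v/N)$. The relative entropy of a cut is
$$
-h+\sum_{(v,e)\text{ in the cut}}\bigl\{\theta_e(v)\E X_e(v)-\log\theta_e(v)\bigr\}.
$$
Take the scalar product of (\ref{balance}) with $\theta(v)$. It shows that the update of a
grain $v$ changes this quantity by
$$
-\Delta_v+\frac{\theta(v)\cdot g}N
+\sum_e\Bigl\{\bigl(\theta_e(v)-\theta_e(v-e)\bigr)\E X_e(v-e)
-\log\frac{\theta_e(v)}{\theta_e(v-e)}\Bigr\}.
$$
At a site of the left wall, $\kappa\theta_\ea=\theta_\ec$ and $h$ changes by $\log\kappa$. So
the change there is just the term in braces with $e=\ec$, which is
$O((1+\E X_\ec(v-\ec))/N)$. The right wall is symmetric. Each wall site removes from the load a
fixed fraction of the force it receives. Hence the means of the rescaled forces received by the
walls sum to $O(N)$ over the slab, and the walls contribute $O(1)$.

Let $\omega(s)=\exp\int_{s_1}^sr$, and sum the increments of $\omega(t/N)H_t$. We use
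(\ref{hyp}), the identity $e\cdot\nabla\theta_e=-k_e\theta_e^2$, and the fact that a row has
$(1+o(1))N^{d-1}$ grains. Up to an error that tends to zero,
\begin{align*}
\frac{\omega(s_2)H_{[s_2N]}-H_{[s_1N]}}{(s_2-s_1)N^{d-1}}
=\Av\omega\Bigl\{&\theta\cdot g-N\Delta_o-rN^{1-d}h_{\tau(o)}\\
&+\sum_e\bigl(k_e\theta_e-r\tau(e)\log\theta_e\bigr)\\
&-\sum_e\theta_e\bigl(k_e\theta_e-r\tau(e)\bigr)\E X_e(o)\Bigr\}.
\end{align*}
Pass to a subsequence that attains $\eta(s_2)$ and has a local limit. Bound the term
$-N\Delta_o$ by (\ref{f2}). For the entropy term use the upper bound of Proposition
\ref{entropy} in case (i), and the equality in case (ii). In case (i), (\ref{f1}) applies to
the last sum. In case (ii), since $\theta_\eb=\theta_\ea+\theta_\ec$, that sum equals
$$
k_\eb\theta_\eb^2\,\E X_\eb+\sum_{e=\ea,\ec}
\bigl\{2r\theta_e\,\E(X_e-X_\eb)+\theta_e(k_e\theta_e-3r)\,\E X_e\bigr\}.
$$
All its coefficients are nonnegative, so (\ref{f1}) and (\ref{f3}) apply. In both cases the
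upper limit of the right side is at most $\E[\omega\Psi(y,\vt)]\le\E[\omega\beta]$. The depth
of $y$ is uniform, and the claim follows. \done

\paragraph{Proof of Theorem \ref{hydro}}
By the entropy inequality, $H_0=o(N^{d-1})$ gives both bounds of (\ref{hyp}) at $t=0$. They
persist up to row $[SN]$. Indeed, each grain adds a constant to the load, and the entropy
decreases only at wall sites. Since $\sum_ek_ee=g$, the first two terms of (\ref{psi}) add up
to
$$
-\sum_ek_e\theta_eJ(\lambda_e).
$$
This is $O(\sum_e(\lambda_e-1)^2)$ when all the $\lambda_e$ are near $1$. As $\vt\cdot g\ge0$,
the same two terms are everywhere at most $C\sum_e(1+\lambda_e)$. So they are at most
$C\sum_eI(\lambda_e)$. If $r$ is a sufficiently negative constant, then (i) holds and
$\Psi\le0$. Proposition \ref{master}, with $s_1=0$, gives $\eta(s)=0$. \done

\paragraph{Dissipation around the silo profile}
Take the profile (\ref{profile}), where $p$ is either $1/u$ or $(1-e^{-us/2})/u$. In both
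cases
$$
2p'+up=1,\qquad0\le p'\le\tfrac12 ,
$$
which is Janssen's differential equation. We have
$$
k_\ea=p'(1+u\xi)+up,\qquad k_\ec=p'(1-u\xi)+up,\qquad k_\eb=p'(1-u^2\xi^2).
$$
Put $\delta=(1-u)/4$ and $l=1-k_\eb$. Then $k_\eb\ge0$ and, for $e=\ea,\ec$,
$$
k_e\ge2\delta,\qquad l-\delta\ge\frac14,\qquad|l-k_e|\le2up',\qquad
\frac1{2p}\le\theta_e\le\frac1{(1-u)p}.
$$
Choose $r=\delta/(6p)$. Then $3r\le\delta\theta_e$, so (ii) holds whenever $s_1>0$. Since
$g=\eb=\ea+\ec$,
$$
(\theta-\vt)\cdot g=k_\eb\theta_\eb(1-\lambda_\eb^{-1})
+l\sum_{e=\ea,\ec}\theta_e(1-\lambda_e^{-1}).
$$
For $e=\ea,\ec$, maximizing over $\lambda>0$ gives
\begin{align*}
l(1-\lambda^{-1})-k_e(\lambda-1)+\delta J(\lambda)
&=(l-\delta)(1-\lambda^{-1})-(k_e-\delta)(\lambda-1)\\
&\le\bigl(\sqrt{l-\delta}-\sqrt{k_e-\delta}\,\bigr)^2\le16u^2p'^2 .
\end{align*}
Also $\lambda_\eb=(\theta_\ea+\theta_\ec)/(\vt_\ea+\vt_\ec)$ lies between $\lambda_\ea$ and
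$\lambda_\ec$. So $\sum_e\tau(e)I(\lambda_e)\le3J(\lambda_\ea)+3J(\lambda_\ec)$. Altogether,
for every $\vt$,
\begin{equation}\label{diss}
\begin{split}
\Psi&\le-k_\eb\theta_\eb J(\lambda_\eb)
+\sum_{e=\ea,\ec}\bigl\{(3r-\delta\theta_e)J(\lambda_e)+16u^2p'^2\theta_e\bigr\}\\
&\le\frac{32u^2p'^2}{(1-u)p}=\frac{768\,u^2p'^2}{(1-u)^2}\,r=:\beta .
\end{split}
\end{equation}

\paragraph{Proof of Theorem \ref{main}}
Take $p=1/u$, so that $\beta=0$ and $r=u(1-u)/24$. We have $\E W_t\le AN^2+Nt$. Together with
Lemma \ref{apriori}, this gives (\ref{hyp}) on $[1,s]$, and bounds $\eta(1)$ in terms of $A$
and $u$. Proposition \ref{master} gives $\eta(s)\le\eta(1)e^{-r(s-1)}$, which is
(\ref{screen}).

The invariant measure satisfies $\E W_0\le CN^2$. Start from it and let $s$ be an even integer.
Then $\mu^N_{sN}=\mu^N$, and letting $s\to\infty$ in (\ref{screen}) proves (\ref{static}).
\done

\paragraph{Proof of Theorem \ref{free}}
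Take $p(s)=(1-e^{-us/2})/u$. Now $W_t\le Nt$, so by Lemma \ref{apriori} condition (\ref{hyp})
holds on $[s_1,s]$ for every $s_1>0$. The relative entropy in (\ref{free1}) differs from
$H_{[sN]}$ by $O(1)$, because the means of the two reference measures differ by factors
$1+O(1/N)$.

We check that $\eta(s_1)$ stays bounded as $s_1\downarrow0$. In layer $[s_1N]$ we have
$\sum X_e(v)\le2s_1N$ and $\gamma s_1\le m_e\le Cs_1$. By Lemma \ref{apriori},
$$
H_{[s_1N]}\le-(4N-1)\log(\gamma s_1)+CN+(4N-1)\log(Cs_1)\le CN,
$$
with $C$ independent of $s_1\le1$. On the other hand $p(s)\le s/2$, so the integral of $r$
diverges at $0$. Hence the initial term in Proposition \ref{master} vanishes as
$s_1\downarrow0$. By (\ref{diss}), with $u\le1/2$ and $p'=e^{-us/2}/2$,
$$
\eta(s)\le768\,u^2\int_0^sr(s')\,e^{-\int_{s'}^sr}\,e^{-us'}\,ds' .
$$
Since $r\ge u/48$, we have $e^{-\frac12\int_{s'}^sr}e^{-us'}\le e^{-us/96}$. The remaining
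integral $\int_0^sr(s')e^{-\frac12\int_{s'}^sr}ds'$ is at most $2$. This proves (\ref{free1}).

Finally, for any $p>0$ and the profile (\ref{profile}), a Riemann sum gives
\begin{equation}\label{load}
\frac{W_t}{2N^2p}=1-\frac{u^2}6+o(1)+\frac Y{2N},\qquad
Y=\sum_{\text{layer }t}\frac{\tau(e)m_e}{2p}\bigl(\theta_eX_e(v)-1\bigr).
\end{equation}
The coefficients in $Y$ lie in $[0,1]$. So under $\nu^N_p$ the mean of $e^{\eps|Y|}$ is at most
$2e^{4N\eps^2}$ for $0<\eps\le1/2$. By the entropy inequality,
$$
\E|Y|\le\eps^{-1}\bigl\{H(\mu^N_t|\nu^N_p)+\log2+4N\eps^2\bigr\}.
$$
Take $t=[sN]$, $p=p(s)$ and $\eps=u$. Then (\ref{free1}) gives (\ref{free2}). \done

\end{document}
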